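# Inclusion for register automata with lossy registers and bounded ambiguity, on finite and infinite words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schröder, Kozen, Milius and Wißmann proved that inclusion is decidable in parametrized polynomial space for register automata that may lose the contents of any register at any time. We prove the same bound for a strictly larger class. The left automaton is arbitrary. The right automaton may also have ordinary registers, provided its use of *those* registers is boundedly ambiguous. The theorem holds for finite and infinite words. In particular, inclusion in an unambiguous Büchi register automaton is decidable. The proof shows that if inclusion fails, then in some counterexample only linearly many names cross each cut.

## 1. Results

### Previous work

Inclusion of nondeterministic register automata is undecidable [7]. With one register it is decidable on finite words, but not on infinite words [8]. Without a bound on the number of registers, there are two main positive results.

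* **Name-dropping automata.** Inclusion of bar NFAs (equivalently, regular nondeterministic nominal automata, RNNAs) of degrees ℓ and k is decidable in space poly(size)·(ℓ+k+1)^{O(k)}. This is the main theorem of [1]. Decidability was extended to Büchi acceptance [2], alternation [3] and deallocation [4]. Under local freshness, the last two extensions define no new languages. RNNAs cannot express {ab : a≠b}.
* **Unambiguous automata on finite words.** Inclusion in an unambiguous register automaton is decidable [5]. Equivalence of such automata is in EXPTIME, even with guessing [6]. They cannot express "some name occurs twice" [1].

Thus the two classes are incomparable. A related result is that containment of regular queries with memory using only positive tests is EXPSPACE-complete [9].

### Definitions

Fix a countably infinite set 𝔸 of names and a finite set Σ of labels. A *data word* is a finite or infinite sequence of letters w_p=(σ_p,a_p)∈Σ×𝔸, p=1,2,…. *Cut* i lies between positions i and i+1. A name *crosses* a cut if it occurs on both sides. The *width* of a word is the supremum, over all cuts, of the number of crossing names.

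A *register automaton* has a finite state set Q, initial and final states, finitely many registers, and finitely many rules (q,σ,guard,q′). A guard is a Boolean combination of equalities between the input name d, the old and new register contents, and the empty value ⊥. Guessing is therefore allowed. A run is a sequence of configurations that starts in an initial state with empty registers. Infinite runs use Büchi acceptance. Transitions are invariant under injective renamings, so an automaton can be run over any infinite set of names.

We let an automaton divide its registers into *reliable* and *lossy* ones. Each guard must then be a positive Boolean combination of:

1. equalities and inequalities between d, ⊥, and old and new contents of reliable registers;
2. the atoms r=d, r≠d, r′=⊥, r′∈{d,⊥} and r′∈{s,⊥}, where r,s are lossy and r′ is the new content of r.

Each guard must also imply that every new lossy content is ⊥, d, or an old lossy content. Lossy registers are those of the forgetful automata in [1]. An ordinary register automaton has only reliable registers.

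The *trace* of a run is the sequence of contents of its reliable registers. A trace is *blank* if these are always empty. An automaton has **reliable ambiguity at most μ** if, on every word, its accepting runs have at most μ distinct non-blank traces. Nondeterminism in the states and the lossy registers is unrestricted.

**Theorem 1.** Let A be any register automaton with ℓ registers. Let B have k≥1 registers and reliable ambiguity at most μ. The following hold both on finite words and on infinite words.

**(a)** If L(A)⊈L(B), then L(A)∖L(B) contains a word of width at most **W=ℓ+6μk**.

**(b)** Given A, B and μ, the inclusion L(A)⊆L(B) is decidable in space

poly(|A|+|B|)·(ℓ+k+μ+1)^{O(k)}.

In particular, the problem is in EXPSPACE, even with μ in binary.

### What is new

* The case μ=0 already contains the inclusion theorems of [1,2] for closed automata, with the bound of [1].
* The class covered is closed under union and intersection. It contains the RNNA languages, the boundedly ambiguous languages, and languages of neither kind (Section 7).
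* Taking all registers reliable and μ=1, inclusion in an **unambiguous Büchi register automaton** is decidable. To my knowledge, even universality of these automata was not known to be decidable.
* The width bound is optimal up to a constant factor. The problem is EXPSPACE-complete, already for the bar NFAs of [1] under either freshness semantics (Section 7).

We do not improve the EXPTIME bound of [6] in its own setting.

Words of bounded width underlie session automata [10]. Exploiting unambiguity through symmetric configurations goes back to [5]. Our independent-set argument extends one used for an inexpressibility result in the appendix of [1]. The main difficulty is the case of infinite words, because a limit of rejected words may be accepted.

## 2. Splitting names

Fix a word w and a set N⊆𝔸 of *real* names containing the names of w. By default N=𝔸. A *family* C assigns a finite set C_i⊆N to each cut i≥1 inside w. Put

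h_p(a) = (a, #{i : 1≤i<p, a∉C_i}).

Let w|C be the word with letters (σ_p,h_p(a_p)). Informally, every name outside C_i is replaced by a fresh copy at cut i. We regard w|C as a word over the name set 𝔸′=(𝔸×ℕ)⊔ℕ, so it omits infinitely many names.

A name of 𝔸′ is *current* at p if it lies in h_p(N). The positions at which a name is current form an interval, and h_i(a)=h_{i+1}(a) exactly when a∈C_i. Hence all names crossing cut i of w|C lie in h_i(C_i). There are at most |C_i| of them.

We next describe runs on w|C in terms of w. Take two new disjoint infinite sets 𝔸⁻ and 𝔸⁺ of *ghost* names, standing for past and future copies. Let K⊆N, and let c,c′ be configurations over N∪𝔸⁻∪𝔸⁺. A *K-jump* from c to c′ is an injection g on the names in c, with c′=g(c), that

* fixes the names in K;
* maps names in (N∖K)∪𝔸⁻ into 𝔸⁻;
* maps names in 𝔸⁺ into (N∖K)∪𝔸⁺.

We also require that the lossy registers of c hold only names from K or are empty.

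The jump *involves* the real names in c or c′. It *keeps* those in K and *breaks* the others. Each register contributes at most one involved name. So for an automaton with k registers:

> **(J)** A jump involves at most k names. A K-jump is also a K′-jump whenever K and K′ agree on these names. Broken names occur only in reliable registers.

A *C-run* is a sequence of transitions t_p from c′_{p−1} to c_p reading w_p, where c′_0 is initial and there is a C_i-jump from c_i to c′_i at each inner cut i. Acceptance is defined by the states, as usual.

**Lemma 2.** An automaton accepts w|C if and only if it has an accepting C-run. Moreover, an accepting C-run yields an accepting run on w|C whose p-th transition has h_p(a) in exactly those registers in which t_p has the real name a.

*Proof.* Call a name of 𝔸′ *past* at p if it is not current at p but was current earlier. Call it *future* if it is neither current nor past.

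Take an accepting run on w|C. At each cut, erase from the lossy registers all names that do not occur later in the word. Every true atom of a guard stays true, so this is still an accepting run. Lossy contents are never guessed, so the lossy registers now hold only crossing names.

Fix injections ι⁻:𝔸′→𝔸⁻ and ι⁺:𝔸′→𝔸⁺. Let e_p act as h_p⁻¹ on names current at p, as ι⁻ on past names, and as ι⁺ on future names. Apply the injection e_p to the p-th transition. The maps e_{i+1}e_i⁻¹ are C_i-jumps, so we obtain an accepting C-run.

Conversely, take an accepting C-run, with jumps g_i. Consider the pairs (p,b) with b a name in t_p. Link (i,b) to (i+1,g_i(b)) whenever c_i holds b. The components are paths, which we call *threads*. The entries along a thread are first ghosts from 𝔸⁺, then one constant real name a, then ghosts from 𝔸⁻. Any of the three parts may be empty.

Assign to a thread the name h_p(a), where p is any position in its real part. This does not depend on p. Assign a private name from ℕ⊆𝔸′ to each thread without a real part.

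We check that distinct threads meeting t_p receive distinct names. Only threads with a real part matter. The assigned name is current, past or future at p according as the entry at p is real, in 𝔸⁻ or in 𝔸⁺.

* Distinct real entries receive distinct names, since h_p is injective.
* Two threads with the same past name (a,n) both contain (i,a), where i is the last position at which (a,n) is current. So they coincide.
* For a future name, use the first such position instead.

Renaming along threads is thus injective on each t_p. It sends a_p to h_p(a_p), and it identifies c_i with c′_i. This gives the required run. ∎

From now on, A, B, ℓ, k, μ and W are as in Theorem 1.

**Lemma 3.** Suppose that B has n accepting C-runs, each of which breaks, at some cut, a name that none of the others involves at that cut. Then n≤μ.

*Proof.* Convert the runs by Lemma 2. If one of them breaks such a name a at cut i, its image holds h_i(a) or h_{i+1}(a) in a reliable register at that cut. The other images hold neither name there. So the n traces on w|C are distinct and non-blank. ∎

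We use the following standard fact, which follows by greedy colouring.

> **(G)** A digraph with n vertices and out-degrees at most d has an independent set of size at least n/(2d+1).

When the cut i is understood, C−a denotes C with a removed from C_i.

**Lemma 4.** Fix a family C and a cut i. There are at most μ(2k−1) names a∈C_i for which some accepting (C−a)-run of B breaks a at i. In particular, if B rejects w|C, then B accepts w|(C−a) for at most μ(2k−1) names a∈C_i.

*Proof.* Choose such a run R_a for each such name a. Draw an edge a→b if R_a involves b≠a at i. Out-degrees are at most k−1.

Let I be independent. By (J), all R_a with a∈I are runs for the single family obtained by removing I from C_i. Lemma 3 gives |I|≤μ, and (G) gives the bound.

For the last assertion, a (C−a)-run that does not break a at i is a C-run, by (J). ∎

## 3. Witnesses, and the case of finite words

A *witness* is a triple (w,H,U), where H⊆U are families, such that:

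* |H_i|≤ℓ for all i;
* A has an accepting U-run that keeps only names of H_i at each cut i;
* B rejects w|U.

Given a witness, call a family C *good* if H⊆C⊆U and B rejects w|C. By (J), the run of A is then a C-run. So w|C∈L(A)∖L(B), and (w,H,C) is again a witness.

**Lemma 5.** If L(A)⊈L(B), then a witness exists.

*Proof.* Take w∈L(A)∖L(B), and let U_i be the set of names crossing cut i. Then w|U is the image of w under an injection 𝔸→𝔸′, so A accepts it. Let H_i be the set of names kept at i by an accepting U-run of A.

Suppose B had an accepting run on w|U. Its lossy registers hold only names occurring in the word. So do its reliable registers: otherwise, swapping an offending name with other unused names would give infinitely many traces. We can therefore undo the injection and obtain an accepting run on w, a contradiction. ∎

**Proof of Theorem 1(a) for finite words.** Take a witness and an inclusion-minimal good family C. For each a∈C_i∖H_i, the automaton B accepts w|(C−a). Lemma 4 gives |C_i|≤ℓ+μ(2k−1)≤W. ∎

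For infinite words, minimal good families need not exist. The next two sections replace this argument.

## 4. Splitting at infinitely many cuts

Fix a witness (w,H,U) with w infinite. To *shrink* an infinite set X of cuts means to pass to an infinite subset. We repeatedly use Ramsey's theorem: after shrinking X, a given finite colouring of its increasing tuples of a fixed length is constant.

### Frames and signatures

A *frame* on X consists of sets K_x, for x∈X, of uniformly bounded size, with H_x⊆K_x⊆U_x. We fix an enumeration of each K_x. For infinite Y⊆X, let U[K,Y] be U with U_y replaced by K_y for all y∈Y. The frame is *fatal* if B accepts w|U[K,Y] for every infinite Y⊆X. Shrinking X preserves fatality.

A *segment* from x to y is a sequence of transitions reading w_{x+1},…,w_y, joined by U_i-jumps for x<i<y. If x=0, it must start in an initial configuration.

A configuration at a cut x∈X has an *exit type* and an *entry type*. Both record the state, which registers are empty, which registers are equal, and a mark for each name held:

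* a name in K_x is marked by its index;
* a ghost is marked by its sign;
* any other real name is marked − in the exit type and + in the entry type.

There are finitely many types. A K_x-jump from c to c′ exists exactly when the exit type of c equals the entry type of c′, and this type marks all nonempty lossy registers by indices.

The *signature* of a segment records its entry type (or a special symbol if x=0), its exit type, and whether one of its transitions enters a final state. Whether segments can be joined into an accepting run therefore depends only on their signatures.

### Schemes

From a fatal frame K we construct a *scheme* in two steps.

**Step 1.** Shrink X so that the set of signatures of B-segments from x to y is the same for all x<y in X. Do the same for segments from 0 to y∈X.

By fatality there is an accepting U[K,X]-run. Cut it at X, obtaining signatures s_0,s_1,…. For each of the finitely many signatures s in this sequence, choose segments ρ_s(x,y) with signature s for all x<y in X. For s=s_0, take x=0 instead.

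For every infinite Y={y_1<y_2<…}⊆X, the segments

ρ_{s_0}(0,y_1), ρ_{s_1}(y_1,y_2), ρ_{s_2}(y_2,y_3), …

form an accepting U[K,Y]-run R(Y).

Call a name *loose* at z∈Y if it lies in U_z and R(Y) breaks it at z. **Every R(Y) has a loose name at some cut.** Otherwise it would be an accepting U-run, by (J).

**Step 2.** For each chosen signature s and each register, define two functions.

* λ(x,y) is the content of the register at the end of ρ_s(x,y) if this lies in U_y∖K_y, and ⊥ otherwise.
* For s≠s_0, κ(x,y) is its content at the start if this lies in U_x∖K_x, and ⊥ otherwise.

Apply Ramsey's theorem to triples. After shrinking X, each λ is either independent of x (*stable*) or injective in x (*volatile*). The functions belonging to s_0 count as stable. Similarly, each κ is either independent of y or injective in y. The latter is impossible, because U_x is finite.

Let P_z consist of all names κ(z,y), together with all names λ(x,z) for stable λ. Then P_z⊆U_z∖K_z, and |P_z| is bounded independently of z. Moreover:

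> **(L)** A loose name of R(Y) at z either lies in P_z, or equals λ(x,z) for a volatile λ, where x is the predecessor of z in Y.

This completes the scheme. Its properties survive further shrinking of X, so finitely many schemes can be built one after another on a common set.

**Lemma 6 (interleaving).** Suppose n schemes on a common set X have sets P¹_z,…,Pⁿ_z that are pairwise disjoint for every z∈X. Then n≤μ(4k+1).

*Proof.* For each scheme, fix a signature s_∞ that occurs infinitely often in its sequence. Call ρ_{s_0} and ρ_{s_∞} its two *pauses*. We will let each run break names only while the others are pausing.

Shrink X so that the following hold for every pause ρ. The first argument of an initial pause is always 0.

**(i)** For each j, whether ρ(x,y) involves a name of P^j_z at cut z is independent of the choice of x<z<y.

**(ii)** For each volatile λ of any scheme, and all x,x′<z<y with x≠x′, the segment ρ(x′,y) does not involve λ(x,z) at cut z.

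Property (i) follows directly from Ramsey's theorem. For (ii), Ramsey's theorem makes the answer depend only on the relative order of x and x′. Suppose the name is always involved for one of the orders. Fix x′,z,y, leaving room for k+1 choices of x in that order. By volatility, a single jump then involves k+1 distinct names, contradicting (J).

Draw an edge i→j between distinct schemes if a pause of scheme i involves names of P^j, in the sense of (i). By disjointness and (J), out-degrees are at most 2k. Let I be a nonempty independent set. By (G), it suffices to prove |I|≤μ.

Partition X into consecutive nonempty finite groups, assigned cyclically to the members of I. Let Y_j be the union of the groups assigned to j, and let R_j be the run R(Y_j) of scheme j. Choose the group lengths successively so that the segment of R_j starting at the last cut of each of its groups has that scheme's signature s_∞. This is possible because s_∞ occurs infinitely often. At every cut of Y_j, each other run is then strictly inside a pause.

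For z∈Y_j, obtain C_z from U_z by removing the loose names of R_j at z. At cuts outside X, let C agree with U.

No other run involves a removed name at z. Indeed, by (L) there are two cases. Names in P^j_z are excluded by independence. Volatile names are excluded by (ii), because the sets Y_j are disjoint.

By (J), every R_j with j∈I is therefore an accepting C-run. Each has a loose name at some cut, and no other run involves that name there. Lemma 3 gives |I|≤μ. ∎

**Lemma 7.**

**(a)** Some good family C has liminf |C_i|<∞.

**(b)** Suppose U_x=U* and H_x=H* for all x in an infinite set X. For all but at most μ(4k+1) names a∈U*∖H*, removing a from U at the cuts of some infinite subset of X gives a good family.

*Proof.* (a) Otherwise every frame is fatal. Start with K¹=H. Having built a scheme for K^j, put K^{j+1}_z=K^j_z∪P^j_z on the shrunken set of cuts. This is again a frame. The sets P^j_z are pairwise disjoint, so after μ(4k+1)+1 rounds we contradict Lemma 6.

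(b) For each exceptional name a, the constant frame U*∖{a} is fatal, and its scheme has P_z⊆{a}. Apply Lemma 6 to these schemes. ∎

**Lemma 8.** There is a witness in which w, H and U are all ultimately periodic.

*Proof.* By Lemma 7(a), we may assume that |U_x| is constant on an infinite set X. Use the frame K=U. Shrink X so that the set of signatures of B-segments is the same for all pairs of cuts in X. Shrink it further so that the given U-run of A has the same type at all cuts in X.

Choose x<y in X between which the run of A enters a final state, and put v=w_{x+1}…w_y. Let π be a permutation of 𝔸 of finite order that maps the enumeration of U_x to that of U_y. Consider

w′ = w_1…w_x · v · π(v) · π²(v) ⋯.

Let H′ and U′ agree with H and U up to cut x. On the copy π^j(v), including the cut at its right end, use π^j(H_i) and π^j(U_i) for x<i≤y. These data are ultimately periodic, and the enumerations at the boundaries between copies match.

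The copies of the segment of A have matching types. Together with its initial part, they form an accepting U′-run that keeps only names in H′.

Suppose B had an accepting U′-run. Its segment on any copy of v has a signature that is also realised in w between any two cuts of X. Replace these segments by segments of w between consecutive cuts of X, starting at x. This gives an accepting U-run on w, a contradiction. So (w′,H′,U′) is a witness. ∎

## 5. Proof of Theorem 1(a) for infinite words

We first record a finite-state form of Lemma 2, valid for finite and infinite words.

**Lemma 9.** Let N be finite. There is a finite automaton B̂ (a Büchi automaton for infinite words), with at most |Q|(|N|+4k+1)^k states, that accepts (C_0,w_1)(C_1,w_2)… exactly when B accepts w|C. Its paths describe C-runs, and C_0 is irrelevant. The same construction applies to A.

*Proof.* A transition contains at most 2k ghosts. We may rename ghosts separately in each transition, preserving their signs, since jumps remain jumps. So 2k ghosts of each sign suffice. The states of B̂ are the configurations over N and these ghosts. A step is a jump followed by a transition. ∎

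Take a witness from Lemma 8. Let N be a finite set containing all names in w and U. Write w=uv^ω so that the sets H_{p−1} and U_{p−1} at positions p also repeat with v.

A *block* is a copy of v together with sets H_{p−1}⊆C_{p−1}⊆U_{p−1} at its positions, viewed as an input word for B̂. A *stem* is defined likewise for u. A *string* is a finite sequence of blocks, and a *prefix* is a stem followed by a string. Families between H and U correspond to a stem followed by infinitely many blocks. By Lemma 9, the good families form an ω-regular language.

A string is *thin* if all its sets have size at most W. A nonempty string is *recurrent* if it occurs infinitely often, as a sequence of blocks, in some good family.

> **(S)** Let z be recurrent and let C_i be one of its sets. For all but at most μ(4k+1) names a∈C_i∖H_i, the string z−a is recurrent.

To see this, take a good family with infinitely many disjoint occurrences of z. Apply Lemma 7(b) to that family and the copies of cut i in these occurrences.

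Since W≥ℓ+μ(4k+1), repeated use of (S) turns any recurrent string into a thin recurrent string, without changing the sets that already have size at most W.

### Choosing a period

Let φ map strings to the finite transition monoid M of B̂. Thus φ(z) records, for each pair of states, whether there is a z-path between them, and whether there is one that enters a final state.

Choose a thin recurrent z with |φ(z)M| minimal. For every n there is a recurrent string zy_1zy_2…zy_n, and we can make it thin without changing the copies of z. For large n, Ramsey's theorem gives a factor f=zy_i…zy_j such that e=φ(f) is idempotent. The string f is thin and recurrent.

> **(M)** If fyf is thin and recurrent, then g=φ(fyf) satisfies gⁿ=e for some n≥2.

Indeed, gM⊆eM⊆φ(z)M, so minimality gives gM=eM. Hence gt=e for some t, and g·ete=e. So g is right invertible in the finite monoid eMe, whose identity is e. It is therefore a unit of finite order.

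Let Z be the set of states of B̂ that have an f-labelled loop through a final state.

**Claim.** Let q∈Z be reachable by some prefix. Whenever fyf is recurrent, there is an fyf-path from q into Z.

*Proof.* Suppose not. Choose a counterexample y for this q with the smallest total size of sets.

Suppose first that y is thin. By (M), q has a loop labelled (fyf)ⁿ. Let q′ be the state on this loop after the first copy of fyf. From q′ we can return to q, take its f-loop through a final state, and go back to q′. The label of this loop has image gⁿ⁻¹eg=e. So q′∈Z, a contradiction.

Hence y has a set C_i of size greater than W, and

|C_i∖H_i| > 6μk = μ(4k+1)+μ(2k−1).

By (S), the string f(y−a)f is recurrent for more than μ(2k−1) names a. By minimality, each of these strings labels a path from q into Z. This path breaks a at i, since otherwise it would be an fyf-path, by (J).

Precede all these paths by a fixed prefix path reaching q, and follow each by its f-loop forever. We obtain accepting (D−a)-runs for one fixed family D, each breaking a at the same cut. This contradicts Lemma 4. ∎

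### Completing the proof

The good families containing f infinitely often form a nonempty ω-regular language. So one of them has the form p(fy)^ω, with p a prefix. In particular, fyf is recurrent.

We show that pf^ω is good. Suppose B̂ accepted it. By the pigeonhole principle and idempotence of e, some q∈Z would be reachable by pf. Alternating the Claim with f-loops through final states gives an accepting path on

pf·(fyf·f)^ω = p·ff·y·fff·y·fff·y⋯.

Since φ(ff)=φ(fff)=φ(f), the automaton B̂ also accepts p(fy)^ω. This is a contradiction.

So pf^ω is good, and all its sets after p have size at most W. Finally, choose an inclusion-minimal good family among the finitely many that agree with it after p. By Lemma 4, the remaining sets have size at most ℓ+μ(2k−1). The resulting word w|C is a counterexample of width at most W. ∎

## 6. The algorithm

**Proof of Theorem 1(b).** Fix a set N of W+1 names. Suppose inclusion fails, and take the counterexample constructed above. It has width at most W and omits infinitely many names.

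Colour its names by elements of N, in order of first occurrence. A name first occurring at p receives a colour different from those of the at most W names crossing cut p−1. Let v be the word obtained by replacing names by their colours. Put D_{p−1}=N∖{c} if position p is a first occurrence with colour c, and D_{p−1}=N otherwise.

Names of the same colour occupy disjoint intervals, and D separates them exactly at the start of each interval. So v|D equals the counterexample up to a permutation of names.

By Lemma 9, we conclude that L(A)⊆L(B) if and only if L(Â)⊆L(B̂).

The automaton B̂ has at most m=|Q|(W+4k+2)^k states. A state of Â takes O(log|A|+ℓ log(W+4ℓ+2)) bits. Steps of both automata can be checked by enumerating intermediate configurations.

We complement B̂ on the fly. For finite words, use the subset construction. For infinite words, use the rank-based construction [11], whose states take O(m log m) bits and whose steps can be checked in polynomial space. Then search nondeterministically for an accepting path or lasso in the product with Â. Savitch's theorem gives the stated space bound. ∎

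The hypothesis on B is decidable for a given μ. Run μ+1 copies of B together, with flags recording that their traces are non-blank and pairwise different, and test this register automaton for emptiness. Hence a bound μ can be computed whenever one exists, and decidability does not require μ as part of the input.

## 7. Scope and optimality

### The automata of [1,2] have μ=0

A bar NFA is a finite automaton over letters a and |a. Its degree is the number of names it uses. The *binder* of a plain letter a is the nearest preceding |a. As in the comparison with register automata in [1], we consider closed automata, in which every plain letter of an accepted string has a binder. Two closed strings are α-equivalent exactly when they have the same barred positions and the same binder positions.

Use one lossy register r_a for each name a of the automaton, and translate letters into guards:

* a becomes r_a=d ∧ ⋀_b r′_b∈{r_b,⊥};
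* |a becomes r′_a∈{d,⊥} ∧ ⋀_{b≠a} (r_b≠d ∧ r′_b∈{r_b,⊥}).

A run must retain a name from its binder until its last use, and may drop it afterwards. So the guards say exactly that each plain position repeats the name at its binder, and that no barred position in between carries that name.

With labels "barred" and "plain", the translation accepts the α-closure of the accepted strings. This gives the bar language, or global freshness, semantics. With a single label, it accepts the local freshness language. The same translation works for Büchi acceptance.

### The class is strictly larger

An automaton with at most μ accepting runs per word has reliable ambiguity at most μ. Disjoint union, with unused registers kept empty, gives the bound μ_1+μ_2. The product construction gives (μ_1+1)(μ_2+1)−1. So the class is closed under union and intersection.

Consider the language

L = {abv : a≠b, and some name occurs twice in v}.

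It has an automaton with μ=1. A reliable register checks a≠b and is then cleared, and a lossy register finds the repetition.

The language L is not an RNNA language under local freshness. A closed bar string yielding abcc starts with |a|b and never uses a or b again. It is α-equivalent to one yielding aacc∉L.

Nor does L have a boundedly ambiguous automaton. Suppose an automaton with k registers accepts it. Put u=abc_1…c_n and v=d_1…d_n, with all names distinct. Let v_I be v with d_j replaced by c_j for j∈I.

For each j, choose an accepting run on uv_{{j}}. After u it holds c_j or d_j, since otherwise swapping these names in its second part would give an accepting run on uv. Draw an edge j→i, for i≠j, if it also holds c_i or d_i there.

Let I be independent. For j∈I, swap c_i and d_i for all i∈I∖{j} in the second part of the j-th run. This gives |I| distinct accepting runs on uv_I. By (G), we can take |I|≥n/(2k−1), which is unbounded.

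### The width bound is optimal up to a constant factor

Let k≥2 and n=ℓ+μ(k−1). Let A accept the words of length 2n whose two halves agree in their first ℓ positions. Divide the remaining positions of a half into μ groups of size k−1.

Let B be the union of the following automata:

* for each group, a deterministic automaton with k−1 reliable registers that detects a mismatch between the halves in that group;
* an automaton with one lossy register that detects a repetition in the first half.

Then B has k registers and reliable ambiguity at most μ. The counterexamples are exactly the words uu with u repetition-free of length n. They all have width ℓ+μ(k−1).

### EXPSPACE-hardness

The following is the counterpart, for bar NFAs, of the lower bound in [9].

**Proposition 10.** Inclusion of closed bar NFAs is EXPSPACE-hard under both global and local freshness. Hence the problem in Theorem 1(b) is EXPSPACE-complete.

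*Proof.* We reduce from exponential corridor tiling, which is EXPSPACE-complete [12]. The input consists of n in unary, a set of tiles with horizontal and vertical constraints, and prescribed first and last tiles. The question is whether there is a tiling with 2ⁿ columns and some number of rows.

Let Δ={c_1,…,c_t} be a set of names representing the tiles, a separator #, and bits 0_i,1_i for i≤n. List each pair 0_i,1_i consecutively. A cell is an address b_1…b_n, with b_i∈{0_i,1_i}, followed by a tile. The following languages have NFAs of polynomial size:

* F, the nonempty sequences of rows, each a nonempty sequence of cells followed by #;
* E, detecting a row whose addresses do not count from 0 to 2ⁿ−1, a wrong first or last tile, or a horizontal violation;
* V, detecting a vertical violation between the cells with address 0_1…0_n in two consecutive rows.

Let G be the group generated by the swaps (0_i 1_i). A word x∈F encodes a tiling exactly when x∉E and g(x)∉V for all g∈G. Define

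A_1 = |c_1…|c_t · c_1…c_t · F,

A_2 = |c_1…|c_t · Δ^t · E ∪ ⋃_{g∈G} |g(c_1)…|g(c_t) · Δ^t · V.

The union over G is a concatenation of n binary choices, so both bar NFAs have polynomial size.

In A_1, repeating the header forces the t bound names to be distinct under either semantics. In both automata, exactly the first t letters are barred. So the string of A_1 ending in x is matched by A_2 exactly when x∈E or g(x)∈V for some g∈G. Inclusion therefore fails exactly when a tiling exists.

For infinite words, declare one more name in the header and append it forever. ∎
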